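# The Transmission Problem for Elliptic Systems on Lipschitz Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the transmission problem for two constant coefficient elliptic operators has $L^2$ nontangential estimates on every Lipschitz domain in $\mathbb R^n$, $n\ge2$. For elastostatics this is the case if and only if the bulk and shear moduli jump in the same direction. For scalar equations it is the case if and only if the jump of the coefficient matrix is semidefinite. For two orientations of one anisotropic conductor, there is a Lipschitz interface on which the $L^p$ estimate fails for every $p\ge1$.

## 1. Introduction and Statement of Main Results

Let $\Omega$ be a bounded Lipschitz domain in $\mathbb R^n$, $n\ge2$, with connected boundary. The $L^2$ Dirichlet and Neumann problems in $\Omega$ for the classical symmetric systems were solved by layer potentials in [V, DKV, FKV]. Shen [S] obtained from these results an $L^p$ theory in all dimensions. His method starts from Rellich estimates comparing the two sides of $\partial\Omega$, on which the same operator acts.

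In a composite body the two sides carry different operators. Escauriaza and Seo [ES] proved the corresponding $L^2$ estimate under a monotonicity hypothesis, which has been retained in the applications (see [AK]). No such hypothesis is needed when $\partial\Omega$ is smooth. To our knowledge it has remained open whether, for Lipschitz domains, the hypothesis reflects the problem or only the method. We show that monotonicity is necessary, and we find its exact form.

Let $\mathcal E$ be the space of real $m\times n$ matrices. Let $A_+$ and $A_-$ be symmetric linear maps of $\mathcal E$ such that
$$
A_\pm\ge0,\qquad \ker A_+=\ker A_-,\qquad \ker A_\pm \text{ contains no matrix of rank one.} \tag{1.1}
$$
This covers scalar equations and the strongly elliptic systems of [S]. It also covers the Lamé system, where
$$
A_\pm e=\lambda_\pm(\operatorname{tr}e)I+\mu_\pm(e+e^T),\qquad \mu_\pm>0,\qquad \kappa_\pm=\lambda_\pm+\tfrac2n\mu_\pm>0. \tag{1.2}
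$$
Put $D=A_+-A_-$. Let $A=A_+$ in $\Omega_+=\Omega$ and $A=A_-$ in $\Omega_-=\mathbb R^n\setminus\overline\Omega$. Let $N$ be the outward normal to $\Omega$. The transmission problem is
$$
\operatorname{div}(A_\pm\nabla u)=0\ \text{ in }\Omega_\pm,\qquad u_+=u_-,\quad \big(A_+(\nabla u)_+-A_-(\nabla u)_-\big)N=g\ \text{ on }\partial\Omega. \tag{1.3}
$$
By (1.1) and Plancherel's theorem, $\int A\nabla u\cdot\nabla u\ge c\int|\nabla u|^2$. So for $g\in L^2(\partial\Omega)$ with mean zero, (1.3) has a weak solution with $\nabla u\in L^2(\mathbb R^n)$, unique up to constants. The question is whether
$$
\|(\nabla u)^*\|_2\le C\|g\|_2. \tag{1.4}
$$
Here $(\cdot)^*$ is the nontangential maximal function taken from both sides, and $\|\cdot\|_p$ is the norm of $L^p(\partial\Omega)$.

Our counterexamples concern an inclusion in a uniform field $E\in\mathcal E$:
$$
\operatorname{div}(A\nabla u)=0\ \text{ in }\mathbb R^n,\qquad \nabla u-E\in L^2(\mathbb R^n). \tag{1.5}
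$$
In this case $u-Ex$ solves (1.3) with the bounded datum $g=-(DE)N$. We say that the pair $(A_+,A_-)$ *fails at $p$* if there are $\Omega$ and $E$ for which the solution of (1.5) has $(\nabla u)^*\notin L^p(\partial\Omega)$.

**Theorem 1.1.** *Let $n\ge2$ and let $A_\pm$ be given by (1.2). Estimate (1.4) holds on every bounded Lipschitz domain with connected boundary if and only if*
$$
(\kappa_+-\kappa_-)(\mu_+-\mu_-)\ge0. \tag{1.6}
$$
*If (1.6) is false, the pair fails at some $p<2$.*

The sufficient condition in [ES] is $(\lambda_+-\lambda_-)(\mu_+-\mu_-)\ge0$, which is more restrictive than (1.6).

**Theorem 1.2.** *Let $n\ge2$ and $m=1$. Estimate (1.4) holds on every bounded Lipschitz domain with connected boundary if and only if $D\ge0$ or $D\le0$. If $D$ is indefinite, the pair fails at some $p<2$.*

The failure may be complete.

**Theorem 1.3.** *Let $n\ge2$, $m=1$, $A_+\ne A_-$ and $\det A_+=\det A_-$. Then the pair fails at $p=1$. Thus on a single Lipschitz domain, $(\nabla u)^*$ belongs to no $L^p(\partial\Omega)$ with $p\ge1$.*

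The necessity in Theorems 1.1 and 1.2 comes from a result on general systems. For a unit vector $\nu$ and $S\in\mathcal E$, let $\Gamma(\nu)S=b\otimes\nu$, where $b\in\mathbb R^m$ solves $A_-(b\otimes\nu)\nu=S\nu$. Set
$$
Z(\nu)=I+\Gamma(\nu)D. \tag{1.7}
$$
At a flat interface with normal $\nu$, the homogeneous transmission conditions give $(\nabla u)_-=Z(\nu)(\nabla u)_+$. We call the pair *irreducible* if there is no subspace $V$ with $\ker D\subsetneq V\subsetneq\mathcal E$ such that $Z(\nu)V$ is independent of $\nu$.

**Theorem 1.4.** *Assume (1.1). If $D$ is indefinite and the pair is irreducible, then the pair fails at some $p<2$.*

Irreducibility cannot simply be dropped, as one sees from two uncoupled scalar equations with jumps of opposite signs. We do not classify the reducible systems, and outside Theorem 1.3 we do not determine the critical exponent.

For isotropic conductors, (1.4) is due to Escauriaza, Fabes and Verchota [EFV]. Monotonicity conditions also appear in the Besov regularity results of Savaré [Sa] and Knees [K]. For certain strongly anisotropic pairs, a single corner produces a strong singularity (see [ERS]). Our theorems, by contrast, apply however small $D$ may be. Colbrook and Sadeghi [CS] recently disproved Kenig's spectral radius conjecture for the harmonic double layer potential. That result concerns non-physical values of the contrast, whereas here both media are real and positive.

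The idea of the proof is as follows. By the Rellich identity, the integral over the interface of a certain quadratic form in $\nabla u$ is unchanged when a flat piece is corrugated. This form has the signature of $D$. Corrugation acts on quadratic forms as a positive linear map, and an irreducible positive map with an *indefinite* fixed point has spectral radius greater than one. Repeated corrugation therefore amplifies $\nabla u$ geometrically, while the slopes remain bounded. The use of iterated corrugations goes back to the lower bounds of David [D] and Murai [M] for the Cauchy integral. For the Perron–Frobenius theory of positive maps, see [EH].

Section 2 treats the monotone case. Sections 3 and 4 study a single corrugation, and Section 5 carries out the iteration and proves Theorem 1.4. Theorems 1.1 and 1.2 are proved in Section 6, and Theorem 1.3 in Section 7.

## 2. Rellich Estimates in the Monotone Case

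Let $q_\nu(e)=De\cdot Z(\nu)e$. This is the quadratic form of the symmetric map $D+D\Gamma(\nu)D$.

**Lemma 2.1.** *The map $Z(\nu)$ is invertible, and $q_\nu$ has the same kernel and signature as $D$.*

*Proof.* Exchanging the two phases gives the inverse of $Z(\nu)$. Hence $D+D\Gamma D=Z^TD$ has kernel $\ker D$. The same is true of $D+rD\Gamma D$ for $0\le r\le1$, since the pair $(A_-+rD,A_-)$ satisfies (1.1). The signature is therefore independent of $r$. ∎

For $v\in\mathbb R^n$ put $T_v(A,e)=(Ae\cdot e)v-2(Ae)^Tev$. If $A$ and $v$ are constant and $\operatorname{div}(A\nabla u)=0$, then $\operatorname{div}T_v(A,\nabla u)=0$.

Let $e'=Z(\nu)e=e+b\otimes\nu$. Since $A_+e\nu=A_-e'\nu$, we have $2A_+e\nu\cdot b=(A_+e+A_-e')\cdot(e'-e)$. This gives
$$
\{T_v(A_+,e)-T_v(A_-,e')\}\cdot\nu=(v\cdot\nu)\,q_\nu(e). \tag{2.1}
$$

By a *potential of size $M$* we mean a sum of a bounded number of terms $k*(h\,d\sigma)$ with $\|h\|_2\le M$. The kernels $k$ are taken from a fixed finite family, and each $\hat k$ is odd, homogeneous of degree $-1$ and smooth away from $0$. By [CMM], such a potential has nontangential maximal function and boundary values of $L^2$ norm at most $CM$. Smooth even multipliers of degree zero take potentials to potentials.

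**Lemma 2.2.** *Let $\Omega$ be smooth and let $u,w\in C^\infty(\overline\Omega)$.*

*(i) If $\operatorname{div}(A_+\nabla u)=0$ in $\Omega$, then $1_\Omega\nabla u$ is a potential of size $C\|(\nabla u)_+\|_2$.*

*(ii) If $w$ solves a scalar equation $\operatorname{div}(a\nabla w)=0$ in $\Omega$, with $a$ constant, symmetric and positive definite, then $1_\Omega w$ is a potential of size $C\|w_+\|_2$.*

*The constants depend on $\Omega$ only through its Lipschitz character.*

*Proof.* (i) Let $W=1_\Omega\nabla u$. Both $\operatorname{curl}W$ and $\operatorname{div}A_+W$ are measures on $\partial\Omega$ with densities bounded by $C|(\nabla u)_+|$. The first order system $(\operatorname{curl},\operatorname{div}A_+)$ has injective symbol, so we may solve for $W$ by the Fourier transform.

(ii) Let $\partial_a$ be the conormal derivative, and let $\tilde\varphi$ be the solution with boundary values $\varphi$. By the regularity estimate of [V],
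$$
\Big|\int_{\partial\Omega}\varphi\,\partial_aw\,d\sigma\Big|=\Big|\int_{\partial\Omega}w\,\partial_a\tilde\varphi\,d\sigma\Big|\le C\|w_+\|_2\|\nabla_{\tan}\varphi\|_2 .
$$
Thus $\partial_aw\,d\sigma=\operatorname{div}(h\,d\sigma)$ with $\|h\|_2\le C\|w_+\|_2$. Now use $\operatorname{div}(a\nabla(1_\Omega w))=-\operatorname{div}(w\,aN\,d\sigma)-\partial_aw\,d\sigma$. ∎

**Theorem 2.3.** *Let $D$ be semidefinite. Suppose that $D$ is invertible, or that $m=1$, or that $A_\pm$ are given by (1.2). Then (1.4) holds.*

*Proof.* We may assume that $\Omega$ and $g$ are smooth, provided that $C$ depends only on the Lipschitz character. Indeed, $\Omega$ is a limit of smooth domains with uniformly bounded Lipschitz character [V]. The corresponding weak solutions converge weakly, so their gradients converge locally uniformly off $\partial\Omega$, and Fatou's lemma applies.

Write $e_\pm=(\nabla u)_\pm$. Then $e_-=Z(N)e_++O(|g|)$, and so
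$$
|e_+-e_-|\le C(|De_+|+|g|). \tag{2.2}
$$
Choose a compactly supported smooth field $v$ with $v\cdot N\ge c>0$, and integrate $\operatorname{div}T_v(A,\nabla u)=O(|\nabla v||\nabla u|^2)$ over $\Omega_\pm$. By Lemma 2.1, $q_N$ has a fixed sign and $|q_N(e)|\ge c|De|^2$. Hence (2.1) and the energy estimate give
$$
\|De_+\|_2^2\le C\|g\|_2\big(\|g\|_2+\|e_+\|_2\big). \tag{2.3}
$$
Let $M=\|De_+\|_2+\|g\|_2$. It suffices to show that $\nabla u$ is a potential of size $CM$. For then $\|e_+\|_2\le CM$, and (2.3) gives $M\le C\|g\|_2$.

Suppose first that $D$ is invertible or that $m=1$. Then $1_\Omega D\nabla u$ is a potential of size $CM$, by part (i) or part (ii) of Lemma 2.2 respectively. The claim follows from
$$
\operatorname{div}(A_-\nabla u)=-\operatorname{div}(1_\Omega D\nabla u)-g\,d\sigma .
$$

For the Lamé system, put $\beta_\pm=(\lambda_\pm+2\mu_\pm)/\mu_\pm$ and $d=\operatorname{div}u$. Let $w=\beta_\pm d$ in $\Omega_\pm$. In each phase $\Delta u-\nabla d+\nabla w=0$. By (2.2) we have, in $\mathbb R^n$,
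$$
\Delta u-\nabla d+\nabla w=\big((\beta_--\beta_+)d_+N+h\big)\,d\sigma,\qquad \|h\|_2\le CM. \tag{2.4}
$$
Take the divergence of (2.4). It shows that $w$ is the harmonic double layer potential with density $(\beta_--\beta_+)d_+$, plus a potential of size $CM$. The interior boundary value of the double layer potential is $-\frac12I+\mathcal K^*$, so
$$
\big\|\big(\tfrac12(\beta_++\beta_-)-(\beta_--\beta_+)\mathcal K^*\big)d_+\big\|_2\le CM .
$$
For real $|z|>\frac12$ the operator $z-\mathcal K^*$ is invertible on $L^2$, with a bound depending only on $z$ and the Lipschitz character [EFV]. Hence $\|d_+\|_2\le CM$, and $w$ is a potential of size $CM$.

By Lemma 2.2(ii) the same is true of $1_\Omega w$, and therefore of $d$. Solving (2.4) for $\nabla u$ finishes the proof. ∎

## 3. A Periodic Cell Problem

From now on the normal to an interface is taken to point into the phase $A_+$. We use two standard facts.

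First, weak solutions are smooth on each side up to a flat piece of the interface, with the usual scale invariant estimates. Second, since solutions of the flat problem are Lipschitz, the perturbation argument of [CP] gives local $W^{1,5}$ estimates for coefficients sufficiently close in $L^\infty$ to those of the flat problem.

Fix orthonormal vectors $\tau,\nu$, and put $s=x\cdot\tau$ and $t=x\cdot\nu$. For $e\in\mathcal E$ let $\ell_e(x)=ex$ if $t>0$ and $\ell_e(x)=(Z(\nu)e)x$ if $t<0$. This solves the equation with the coefficient $A^0$ of the flat interface $t=0$.

Let $\phi_1$ be the 1-periodic function equal to $(\frac14-|s|)_+$ on $[-\frac12,\frac12]$, and let $\phi=\phi_1\tan\gamma$, where $\gamma>0$ is small. We call the surface $t=\phi(s)$ a *corrugation* of the plane $t=0$. It has three faces in each period. The normal $\nu'(s)$ equals $\nu$ on one face, and is rotated by $\pm\gamma$ on the other two. Let $A^\gamma$ be the corresponding coefficient.

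By the Lax–Milgram theorem there is $\chi_e(s,t)$, periodic in $s$ and of finite energy on a period strip, such that $u_e=\ell_e+\chi_e$ solves $\operatorname{div}(A^\gamma\nabla u_e)=0$. We normalize $\chi_e$ so that it is linear in $e$. By Fourier series, $\nabla\chi_e$ decays exponentially as $|t|\to\infty$.

The change of variables $t\mapsto t-\phi(s)$ makes the interface flat and perturbs the coefficients by $O(\gamma)$. So $\chi_e\in W^{1,5}_{\rm loc}(\mathbb R^2)$, and $\chi_e$ is bounded.

Away from the corners, define $B(s):\mathcal E\to\mathcal E$ by
$$
B(s)e=(\nabla u_e)_+\big(s,\phi(s)\big).
$$
If $De=0$, then $u_e=ex$ and $B(s)e=e$. On compact subsets of the faces, $B(s)$ depends continuously on $s$, $\gamma$ and $(\tau,\nu)$. Below, $\int d\sigma$ denotes integration with respect to arc length over one period.

**Lemma 3.1.** *For $\gamma$ small, $\int|B|^2d\sigma\le C$, and for every $v\in\operatorname{span}(\tau,\nu)$,*
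$$
\int(v\cdot\nu')\,q_{\nu'}(B(s)e)\,d\sigma=(v\cdot\nu)\,q_\nu(e). \tag{3.1}
$$

*Proof.* The $W^{1,5}$ estimate gives $|B|\le Cr^{-2/5}$ at distance $r$ from a corner. This proves the first assertion.

Apply the divergence theorem to $T_v(A^\gamma,\nabla u_e)$ in the two phases of a period strip, with a cutoff at distance $r$ from the corners. The cutoff contributes at most $Cr^{-1}\int_{B_r}|\nabla u_e|^2\le Cr^{1/5}$, which tends to zero. The fluxes at $t=\pm\infty$ are those of $\ell_e$. Now use (2.1) for both interfaces. ∎

Next we linearize in $\gamma$. Fix a unit vector $\omega\perp e_n$, and take
$$
\tau=\tau(\theta)=\omega\cos\theta+e_n\sin\theta,\qquad \nu=\nu(\theta)=-\omega\sin\theta+e_n\cos\theta .
$$
Then $Z(\theta)=Z(\nu(\theta))$ is a rational function of $\zeta=e^{2i\theta}$. Let $H$ be the periodic Hilbert transform, with multiplier $-i\operatorname{sgn}k$.

**Lemma 3.2.** *There is a matrix function $Y$, rational in $\zeta$ and equal to $I$ at $\theta=0$, with the following properties.*

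*(i) $Y$ is holomorphic and invertible for $1\le|\zeta|\le\infty$, and $ZY$ is holomorphic and invertible for $|\zeta|\le1$.*

*(ii) Write $\frac{dY}{d\theta}Y^{-1}=X_0-iX_1$, with $X_0,X_1$ real. Then, uniformly in $\theta$ and on compact subsets of the faces,*
$$
B(s)=I+\gamma\{\phi_1'(s)X_0(\theta)+H\phi_1'(s)X_1(\theta)\}+O(\gamma^2). \tag{3.2}
$$

*Proof.* Let $e'=Z(\nu)e$. Write $u_e=ex+w$ above the curve and $u_e=e'x+w$ below it. Then $w$ solves the homogeneous equations on both sides. Its jumps (upper value minus lower value) are
$$
[w]=\phi\,(e'-e)\nu,\qquad [A\nabla w](\nu-\phi'\tau)=\phi'(A_+e-A_-e')\tau .
$$
Flatten the interface and use the energy estimate, followed by the local estimates away from the corners. This gives $w=\gamma w_1+O(\gamma^2)$, in $C^1$ on either side near compact subsets of the faces. Here $w_1$ solves the problem for the flat interface with
$$
[w_1]=\phi_1(e'-e)\nu,\qquad [A\nabla w_1]\nu=\phi_1'(A_+e-A_-e')\tau .
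$$

Replace $\phi_1$ by $e^{iks}$, $k>0$. Then $\nabla w_1=e^{iks}W_\pm(t)$ for $\pm t>0$, where the $W_\pm$ are decaying exponential polynomials, which we extend by zero. Let $\delta$ be the Dirac mass at $t=0$. The equations say that
$$
G=e^{iks}\{W_++W_--(e-e')\delta\}
$$
is a gradient, and that $A_-G+e^{iks}D(W_+-e\delta)$ is divergence free.

Take the Fourier transform in $t$, with dual variable $\eta$, and extend $Z$ to be homogeneous of degree zero. We obtain
$$
Z(k\tau+\eta\nu)F_+=F_-,\qquad F_+=e-\widehat W_+,\qquad F_-=e'+\widehat W_- . \tag{3.3}
$$
The vector $k\tau+\eta\nu$ is parallel to $\nu(\alpha)$, where $\eta=-k\cot(\alpha-\theta)$. The half-plane $\operatorname{Im}\eta<0$ corresponds to $|e^{2i\alpha}|>1$. So, as functions of $\zeta=e^{2i\alpha}$, $F_+$ is holomorphic for $1\le|\zeta|\le\infty$ and $F_-$ is holomorphic for $|\zeta|\le1$. Moreover $F_+=e$ at $\alpha=\theta$.

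Define $Y$ by $Ye=F_+$ in the case $\theta=0$. On the circle, $\det Z$ is real and nonzero, so its winding number is zero. Hence $\det Z=z_-/z_+$, where $z_+$ and $z_-$ are holomorphic and zero-free on the closed outer and inner discs respectively. By Liouville's theorem, $\det Y/z_+=\det(ZY)/z_-$ is a constant, which is nonzero. This proves (i).

For general $\theta$, Liouville's theorem and (3.3) show that $Y^{-1}F_+$ is constant. Thus $F_+=Y(\alpha)Y(\theta)^{-1}e$, and
$$
W_+(0+)=\lim_{\eta\to\infty}i\eta\,(e-F_+)=ik\,\tfrac{dY}{d\theta}Y^{-1}e .
$$
Negative $k$ gives the complex conjugate, and $k=0$ contributes nothing. This is (3.2). ∎

## 4. Amplification

We first name the object from which the domains will be built.

**Definition 4.1.** An *amplifier of exponent $p\in[1,2]$* consists of:

- a finite set $\mathcal V$ of unit vectors containing $e_n$;
- nonnegative quadratic forms $P_\nu$ on $\mathcal E$, for $\nu\in\mathcal V$, with $P_{e_n}\neq0$;
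- for each $\nu\in\mathcal V$, finitely many corrugations of the plane with normal $\nu$, all of whose faces satisfy $\nu'\cdot e_n>0$;
- a number $\rho>1$ and a compact set $K\subset\mathbb R/\mathbb Z$ that avoids the corners.

We require that for every $\nu\in\mathcal V$ and $e\in\mathcal E$, one of these corrugations satisfies
$$
\int_KP_{\nu'}(B(s)e)^{p/2}\,d\sigma\ge\rho\,P_\nu(e)^{p/2}. \tag{4.1}
$$
Here $P_{\nu'}=0$ if $\nu'\notin\mathcal V$.

Choose pairwise nonparallel unit vectors $\omega_1,\dots,\omega_L\perp e_n$, with corresponding normals $\nu_i(\theta)$, such that the maps $Z(\nu_i(\theta))$ span the same linear space as all the $Z(\nu)$. For a large integer $J$ put $\gamma=\pi/(2J)$, and let
$$
\mathcal V=\{\nu_i(j\gamma):\ 1\le i\le L,\ |j|<J\}.
$$
To $\nu_i(j\gamma)$ we attach the corrugation in the plane spanned by $\omega_i$ and $e_n$. Thus $e_n$ has $L$ corrugations and every other element of $\mathcal V$ has one. Each face has its normal in $\mathcal V$ or is vertical.

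A family of subspaces $V_\nu\supset\ker D$, $\nu\in\mathcal V$, is *invariant* if $B(s)V_\nu\subset V_{\nu'(s)}$ on all nonvertical faces of all these corrugations.

**Lemma 4.2.** *Let the pair be irreducible. For $J$ large, the only invariant families are $V_\nu\equiv\ker D$ and $V_\nu\equiv\mathcal E$.*

*Proof.* By (3.2), $B$ is invertible at the midpoint of each face when $J$ is large. So all members of an invariant family have the same dimension. Suppose that other invariant families exist for a sequence $J\to\infty$. We may assume that their dimension $r$ is fixed, and that $V_{e_n}\to V$, where $\ker D\subsetneq V\subsetneq\mathcal E$.

Fix $i$, and write $V_j=V_{\nu_i(j\gamma)}$. Apply (3.2) at a point of the middle face ($\phi_1'=0$) where $H\phi_1'\ne0$. It shows that $X_1(j\gamma)$ maps unit vectors of $V_j$ to within $O(\gamma)$ of $V_j$. On the other two faces, (3.2) then gives for the complexified spaces
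$$
V_{j\pm1}^{\mathbb C}=\big(I\pm\gamma\,\tfrac{dY}{d\theta}Y^{-1}(j\gamma)+O(\gamma^2)\big)V_j^{\mathbb C}.
$$
Hence $V_j^{\mathbb C}$ is within $O(\gamma)$ of $Y(j\gamma)V_0^{\mathbb C}$. In the limit, $Y(\theta)V^{\mathbb C}$ is the complexification of a real subspace for every $\theta\in[-\frac\pi2,\frac\pi2]$, that is, on the whole circle $|\zeta|=1$.

Let $v_1,\dots,v_r$ be a basis of $V$, and set
$$
y=Yv_1\wedge\dots\wedge Yv_r,\qquad \tilde y=ZYv_1\wedge\dots\wedge ZYv_r .
$$
Let $c=\sum y_a^2$ and $\tilde c=\sum\tilde y_a^2$ be the sums of the squares of their coordinates.

On the circle, $y$ is a nonzero complex multiple of a real vector, and $Z$ is real and invertible. So $c\ne0$ and $\tilde c/c>0$ there, and $c$ and $\tilde c$ have the same winding number. Since $c$ is holomorphic outside the circle, this number is at most $0$. Since $\tilde c$ is holomorphic inside, it is at least $0$. Thus neither function has a zero in its disc.

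The functions $y_ay_b/c$ and $\tilde y_a\tilde y_b/\tilde c$ are therefore holomorphic in their discs and real on the circle, so they are constant. It follows that $Y(\theta)V^{\mathbb C}=V^{\mathbb C}$ and that $Z(\nu_i(\theta))V=Z(e_n)V$ for all $\theta$.

This holds for each $i$. By the choice of the $\omega_i$, we get $Z(\nu)V=Z(e_n)V$ for all $\nu$, which contradicts irreducibility. ∎

**Theorem 4.3.** *If $D$ is indefinite and the pair is irreducible, there is an amplifier of some exponent $p<2$.*

*Proof.* Fix $J$ so large that Lemmas 3.1 and 4.2 apply. Consider families $P=(P_\nu)_{\nu\in\mathcal V}$ of quadratic forms on $\mathcal E/\ker D$, and define
$$
(\mathcal TP)_\nu(e)=\int P_{\nu'}(B(s)e)\,d\sigma .
$$
Vertical faces are omitted, and at $\nu=e_n$ we average over the $L$ corrugations.

The map $\mathcal T$ preserves the cone of nonnegative families. By the Perron–Frobenius theorem for cones, $\mathcal TP=\rho_0P$ for some nonzero $P\ge0$ and some $\rho_0\ge0$. The null spaces of any nonnegative eigenvector form an invariant family. By Lemma 4.2, every nonzero nonnegative eigenvector is therefore positive definite on $\mathcal E/\ker D$ at every $\nu$.

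Let $Q_\nu=(e_n\cdot\nu)q_\nu$. The factor $e_n\cdot\nu'$ vanishes on vertical faces, so (3.1) says that $\mathcal TQ=Q$. By Lemma 2.1, each $Q_\nu$ is indefinite.

Let $a>0$ be the least number such that $-aP\le Q\le aP$. Applying $\mathcal T$ gives $\rho_0\ge1$. Suppose $\rho_0=1$. Then $aP+Q$ and $aP-Q$ are nonnegative eigenvectors. Both are nonzero, since $Q$ is indefinite. One of them is singular at some $\nu$, by the choice of $a$. This is a contradiction, so $\rho_0>1$.

Fix $\rho\in(1,\rho_0)$. The inequality $\mathcal TP>\rho P$ holds on the unit sphere of $\mathcal E/\ker D$, which is compact. It therefore survives the following changes, made in this order:

1. restricting the integrals to a sufficiently large compact set $K$ avoiding the corners;
2. replacing $\gamma$ by a slightly smaller angle, with the same $J$ and the same forms indexed by $(i,j)$;
3. replacing each form by its power $p/2$, with $p<2$ close to $2$.

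After the second change no face is vertical. At $\nu=e_n$, one of the $L$ terms is at least as large as their average. This gives (4.1). ∎

## 5. Construction of the Domains

Let $u$ solve (1.5) for a domain $\Omega$. Let $F$ be a relatively open subset of $\partial\Omega$ whose closure lies in a flat open piece with normal $\nu$. Take coordinates in which this piece lies in $t=0$. Let $y$ denote the projection of $x$ on that plane, and put $e(y)=(\nabla u)_+(y)$.

Fix a corrugation and a set $K$ as above. Given $\beta>0$, choose $\eta,\xi\in C_0^\infty(F)$ with values in $[0,1]$, and an open set $G$, such that
$$
\eta=1\text{ on }\operatorname{supp}\xi,\qquad \xi=1\text{ near }\overline G,\qquad |F\setminus G|<\beta .
$$
Let $\Omega_\varepsilon$ be obtained from $\Omega$ by replacing $F$ with the graph $t=\varepsilon\eta(y)\phi(s/\varepsilon)$. Let $u_\varepsilon$ solve (1.5) for $\Omega_\varepsilon$. Let $K_\varepsilon$ be the part of the graph over $\{y\in\overline G:\ s/\varepsilon\in K\}$.

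**Lemma 5.1.** *We have $\|\nabla(u_\varepsilon-u)\|_{L^2(\mathbb R^n)}\to0$, and*
$$
\limsup_{\varepsilon\to0}\int_{K_\varepsilon}\big|(\nabla u_\varepsilon)_+-B(s/\varepsilon)e(y)\big|^2d\sigma\le C\beta, \tag{5.1}
$$
*with $C$ independent of $\beta$. The same holds when finitely many disjoint pieces are corrugated at once.*

*Proof.* Extend $\xi$ to $\mathbb R^n$ by multiplying it by a cutoff in $t$ that equals $1$ near $0$. Put
$$
v_\varepsilon=u+\varepsilon\,\xi\,\chi_{e(y)}(x/\varepsilon),\qquad \Sigma_e=A^\gamma\nabla u_e-A^0\nabla\ell_e .
$$
The field $\Sigma_e$ is divergence free, periodic in $s$, linear in $e$, and decays exponentially in $t$.

Let $A_\varepsilon$ be the coefficient for $\Omega_\varepsilon$. Near $F$ we have $\nabla u=\nabla\ell_{e(y)}+O(|t|)$. Hence
$$
A_\varepsilon\nabla v_\varepsilon-A\nabla u=\xi\,\Sigma_{e(y)}(x/\varepsilon)+(1-\xi)(A_\varepsilon-A)\nabla u+O(\varepsilon),
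$$
and all terms are supported in a fixed compact set.

The second term on the right has squared $L^2$ norm at most $C\beta\varepsilon$. Pair the first term with $\nabla\varphi$ and integrate by parts. The derivative falls only on $\xi$ and $e(y)$. After subtracting a constant from $\varphi$, the trace inequality on the planes $t=\text{const}$ bounds the result by $C_\beta\,\varepsilon\|\nabla\varphi\|_{L^2}$. The energy estimate now gives
$$
\|\nabla(u_\varepsilon-v_\varepsilon)\|^2_{L^2(\mathbb R^n)}\le C\beta\varepsilon+C_\beta\varepsilon^2. \tag{5.2}
$$
This implies the first assertion.

Consider a ball of radius $c\varepsilon$ centered at a point of $K_\varepsilon$ lying over $y_0$. In this ball the interface is flat, and both $u_\varepsilon$ and $\varepsilon u_{e(y_0)}(x/\varepsilon)$ are solutions. The gradient of the latter is $\nabla v_\varepsilon+O(\varepsilon)$. Apply the local estimate to their difference, and sum over a covering of $K_\varepsilon$ with bounded overlap. The integral in (5.1) is then at most
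$$
C\varepsilon^{-1}\|\nabla(u_\varepsilon-v_\varepsilon)\|_{L^2}^2+C_\beta\varepsilon^2 ,
$$
and (5.1) follows from (5.2). For several pieces, add the correctors. ∎

**Theorem 5.2.** *If there is an amplifier of exponent $p$, the pair fails at $p$.*

*Proof.* Write $\Phi_\nu=P_\nu^{p/2}$. Choose $e$ with $\Phi_{e_n}(e)>0$, and put $E=Z(e_n)e$.

*The first domain.* Consider the slab $\{|x'|<1,\ 0<x_n<\varepsilon\}$. Repeat the proof of Lemma 5.1 with
$$
u=Ex,\qquad \chi=(e-E)e_n\min(t_+,1),\qquad \Sigma=1_{\{0<t<1\}}(A_+e-A_-E).
$$
It shows that, for small $\varepsilon$, the solution of (1.5) for the slab has $(\nabla u)_+$ close to $e$ on most of the lower face. Fix such a slab $\Omega_0$, with solution $u_0$. There is then a compact subset $K_0$ of the open lower face with
$$
I_0=\int_{K_0}\Phi_{e_n}((\nabla u_0)_+)\,d\sigma>0 .
$$

*The induction.* Fix $\rho_1\in(1,\rho)$. Suppose that we have a domain $\Omega_k$ with solution $u_k$. Suppose also that $K_k$ is a compact subset of finitely many open flat pieces of $\partial\Omega_k$, whose normals $\nu$ lie in $\mathcal V$, and that
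$$
I_k=\int_{K_k}\Phi_\nu((\nabla u_k)_+)\,d\sigma\ge\rho_1^kI_0 .
$$
Cover $K_k$, up to a null set, by finitely many disjoint flat pieces $F$ of small diameter. On each of them $e(y)=(\nabla u_k)_+(y)$ is nearly constant. So a single corrugation satisfies (4.1) for all $e=e(y)$, $y\in F$, up to an arbitrarily small error.

Corrugate these pieces as in Lemma 5.1, taking first $\beta$ and then $\varepsilon$ small. Call the result $\Omega_{k+1}$, and let $K_{k+1}$ be the part of the sets $K_\varepsilon$ whose normals lie in $\mathcal V$. By periodic averaging,
$$
\int_{K_\varepsilon}\Phi_{\nu'}\big(B(s/\varepsilon)e(y)\big)\,d\sigma\longrightarrow\int_{\overline G}\int_K\Phi_{\nu'}\big(B(s)e(y)\big)\,d\sigma(s)\,dy .
$$
Together with (5.1) and (4.1), this gives $I_{k+1}\ge\rho_1I_k$.

*The Lipschitz constant.* All faces of the finitely many corrugations in the amplifier satisfy $\nu'\cdot e_n\ge c_0>0$. Where $0<\eta<1$, the normal is within $O(\varepsilon)$ of the arc joining the normals of two such faces. These transition regions are never modified again. So for small $\varepsilon$, the lower boundary of every $\Omega_k$ is a graph $x_n=\psi_k(x')$ with $|\nabla\psi_k|\le2/c_0$.

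*The limit.* Once $\Omega_k$ has been chosen, take $h_k>0$ so small that
$$
\int_{K_k}|\nabla u_k(x+h_ke_n)|^p\,d\sigma\ge c\rho_1^k, \tag{5.3}
$$
with $c$ independent of $k$. Take all later values of $\varepsilon$ so small that the following hold.

- The $\psi_k$ converge uniformly to a Lipschitz function $\psi$ with $|\psi-\psi_k|<h_k/2$. This defines a bounded Lipschitz domain $\Omega$ with connected boundary.
- The $u_k$ converge in energy to the solution $u$ of (1.5) for $\Omega$.
- $\nabla u$ is so close to $\nabla u_k$ on the compact set $K_k+h_ke_n$ that (5.3) holds for $u$, with $c/2$ in place of $c$.

The point $x+h_ke_n$ lies vertically above $(x',\psi(x'))$, and hence in its nontangential cone of large aperture. The $L^p$ norms for different apertures are comparable. Therefore $\|(\nabla u)^*\|_p^p\ge c\rho_1^k$ for every $k$. ∎

Theorem 1.4 follows from Theorems 4.3 and 5.2.

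## 6. Scalar Equations and Elastostatics

In view of Theorems 2.3 and 1.4, it remains to verify irreducibility.

*Proof of Theorem 1.2.* Suppose that $Z(\nu)V=W$ for all $\nu$, and that $V$ contains a vector $v$ with $Dv\ne0$. We have
$$
Z(\nu)v=v+\frac{\nu\cdot Dv}{\nu\cdot A_-\nu}\,\nu .
$$
Taking $\nu\perp Dv$ gives $v\in W$. It follows that $W$ contains every $\nu$ that is not orthogonal to $Dv$. So $W=\mathbb R^n$, and the pair is irreducible. ∎

*Proof of Theorem 1.1.* Let $e^\circ$ be the trace-free symmetric part of $e$. Then
$$
De\cdot e=2(\mu_+-\mu_-)|e^\circ|^2+(\kappa_+-\kappa_-)(\operatorname{tr}e)^2 .
$$
So (1.6) holds exactly when $D$ is semidefinite.

Suppose that (1.6) is false. Then $\ker D$ is the space of antisymmetric matrices. Let $\ker D\subsetneq V\subsetneq\mathcal E$, and suppose that $Z(\nu)V=W$ for all $\nu$. Since $W\supset\ker D$, both $DV$ and $W^\perp$ are nonzero spaces of symmetric matrices. Also
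$$
\dim DV+\dim W^\perp=\tfrac12n(n+1)\ge3. \tag{6.1}
$$

Take nonzero $S=Dv\in DV$ and $R\in W^\perp$. Then $\Gamma(\nu)S\cdot R=-v\cdot R$ is independent of $\nu$. With $a=(\lambda_-+\mu_-)/(\lambda_-+2\mu_-)\in(0,1)$, we have
$$
\mu_-\Gamma(\nu)S=\big(S\nu-a(\nu\cdot S\nu)\nu\big)\otimes\nu .
$$
Hence, for some constant $b$, there is an identity of polynomials
$$
|\xi|^2\,S\xi\cdot R\xi-a(\xi\cdot S\xi)(\xi\cdot R\xi)=b|\xi|^4 .
$$
The polynomial $|\xi|^2$ is prime in $\mathbb R[\xi]$, so one of $S,R$ is a multiple of the identity. Since $a\ne1$, the same identity shows that the other one is also a multiple of the identity.

Thus $DV$ and $W^\perp$ are both one-dimensional, which contradicts (6.1). The pair is irreducible. ∎

## 7. Conductors with Equal Determinants

*Proof of Theorem 1.3.* We construct an amplifier of exponent $1$.

*Reduction to the plane.* After a linear change of variables and multiplication by a constant, $A_-=I$. Then $A_+$ has eigenvalues $\lambda_1\le\dots\le\lambda_n$ with product $1$, and $\lambda_1<1<\lambda_n$. Let $v_1$ and $v_n$ be eigenvectors for $\lambda_1$ and $\lambda_n$.

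If $\lambda_1\lambda_n\ge1$, then $\lambda_2\le1/\lambda_1\le\lambda_n$. Choose a unit vector $w\perp v_1$ with $A_+w\cdot w=1/\lambda_1$, and let $\Pi=\operatorname{span}(v_1,w)$. If $\lambda_1\lambda_n<1$, argue in the same way with $v_n$. In either case the compression of $A_+$ to $\Pi$ has determinant $1$, and the compression of $D$ is invertible.

Hence $\mathbb R^n=\Pi\oplus\Pi'$, where $\Pi'=\{e:\ De\perp\Pi\}$. For corrugations in the plane $\Pi$, the map $B(s)$ is the identity on $\Pi'$. It acts on $\Pi$ as in the two-dimensional problem. It therefore suffices to construct an amplifier for $n=2$ and to compose its forms with the projection along $\Pi'$.

*The Beltrami equation.* In the plane, the solutions are locally the real parts of the solutions of
$$
\bar\partial f=k\,1_{\Omega_+}\partial f ,
$$
where $|k|=k_0\in(0,1)$ is determined by $A_+$ (see [AIM]). A rotation of the coordinates changes the argument of $k$ arbitrarily, so we are free to choose it.

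Identify $e$ with $b=(\partial f)_+\in\mathbb C$. The equation is complex linear, so $B(s)$ is multiplication by a complex number $B_k(s)$. The cell problem is solved by a Neumann series in $k$ for the Beurling transform on the cylinder, which is an isometry on $L^2$. Hence $B_k(s)$ is holomorphic in $|k|<1$, and $B_0=1$.

Take $\gamma=\pi/(2J)$ small, uniformly for $|k|\le k_0$, and put $\theta_j=j\gamma$. On a face with direction $e^{i\theta'}$, the continuity of $f$ gives
$$
(\partial f)_-=(1+ke^{-2i\theta'})(\partial f)_+ .
$$
Now $\partial f$ is a holomorphic function of $z+k\bar z$ above the interface, and of $z$ below it. So the terms of first order in $\gamma$ of $\log(\partial f)_+$ and $\log(\partial f)_-$ contain only positive and only negative frequencies respectively. On the middle face of the corrugation at the angle $\theta_j$, it follows that
$$
\log|B_k(s)|=-\gamma\,H\phi_1'(s)\operatorname{Re}\frac{ke^{-2i\theta_j}}{1+ke^{-2i\theta_j}}+O(\gamma^2). \tag{7.1}
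$$
Thus, for $J$ large and every $k$ with $|k|=k_0$, the function $|B_k|$ is nonconstant on the middle face for some $j$.

*A Markov chain.* For the corrugation at the angle $\theta_j$, $|j|<J$, let $\theta_{j'(s)}$ be the angle of the face over $s$. The measure
$$
dp_j=\frac{\cos\theta_{j'(s)}}{\cos\theta_j}\,d\sigma
$$
is a probability measure carried by the nonvertical faces. These measures define an irreducible Markov chain on $\{|j|<J\}$. Let $\pi_j>0$ be its stationary distribution.

For each $s$, the function $\log|B_k(s)|$ is subharmonic in $k$ and vanishes at $k=0$. Averaging over the circle $|k|=k_0$, we find a point $k$ of this circle such that
$$
\sum_j\pi_j\int\log|B_k|\,dp_j\ge0. \tag{7.2}
$$

Fix this $k$. By the Perron–Frobenius theorem there are $\rho_0>0$ and $x_j>0$ with
$$
\rho_0x_j=\int|B_k|\,x_{j'}\,dp_j .
$$
Jensen's inequality gives
$$
\log\rho_0+\log x_j\ge\int\big(\log|B_k|+\log x_{j'}\big)\,dp_j .
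$$
By (7.1), this inequality is strict for some $j$. Multiply by $\pi_j$ and sum. The terms in $\log x$ cancel by stationarity, so (7.2) gives $\rho_0>1$.

Let $P_j=(x_j\cos\theta_j)^2|b|^2$. Then
$$
\int P_{j'}(B_kb)^{1/2}\,d\sigma=\rho_0\,P_j(b)^{1/2}.
$$
As in the proof of Theorem 4.3, restrict the integrals to a compact set $K$ and decrease $\gamma$ slightly. This yields an amplifier of exponent $1$, and Theorem 5.2 completes the proof. ∎
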